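\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\G}{\mathsf G}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Sparse commensurated subgroups]{Sparse commensurated subgroups and the Greenberg--Shalom question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite commensurated subgroups of the free group $\langle a,b\rangle$ in which every element has an arbitrarily small proportion of letters $a^{\pm1}$. Their growth rate is arbitrarily close to $1$, which is impossible for infinite normal subgroups. We deduce that the Greenberg--Shalom question has a negative answer for a simple Lie group as soon as one pair of elements generates a dense subgroup and resists impurities. We do not prove that such a pair exists. A negative answer is thus reduced to a Diophantine statement, and the question itself is not settled.
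\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commensurator $\Comm(\Gamma)$ of a subgroup $\Gamma$ of a group $\G$ consists of the elements $g\in\G$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. Let $\G$ be a connected noncompact simple Lie group with finite center. Margulis \cite{Mar} proved that a lattice in $\G$ is arithmetic exactly when its commensurator is dense. Greenberg \cite{Gre} and Shalom (see \cite{LLR}) asked whether the assumption of finite covolume can be dropped: must a discrete Zariski dense subgroup with dense commensurator be an arithmetic lattice?

The answer is positive for finitely generated Kleinian groups in dimensions two and three, and for groups whose limit set is not full \cite{Gre,LLR,Mj}. It is also positive for normal subgroups of lattices \cite{FML}. Brody, Fisher, Mj and van Limbeek \cite{BFML} derived many consequences from a positive answer in general, and the related Margulis--Zimmer conjecture was recently proved for non-uniform arithmetic groups \cite{SVW}.

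This paper points in the opposite direction. A counterexample needs two ingredients: a dense subgroup $\Delta<\G$, and an infinite subgroup commensurated by $\Delta$ that avoids a punctured neighbourhood of the identity. We supply the second ingredient, under a Diophantine condition on the first.

Let $F$ be the free group on $a$ and $b$. For a reduced word $w$ we write $|w|$ for its length and $|w|_a$ for the number of letters $a^{\pm1}$ in it. Our main result is unconditional.

\begin{introthm}\label{t.1}
For every $\eta>0$ there is a subgroup $\Gamma<F$, commensurated by $F$ and containing $b$, such that
$$|w|_a\le\eta\,|w|\qquad\text{for all }w\in\Gamma.$$
\end{introthm}

A nontrivial normal subgroup of $F$ has exponential growth rate greater than $\sqrt3$ \cite{Gri,Coh}. Similarly, a non-elementary normal subgroup of a Kleinian group has at least half of its critical exponent \cite{FS,Rob}. Theorem \ref{t.1} shows that no bound of this kind holds for commensurated subgroups.

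\begin{introthm}\label{t.2}
For every $\varepsilon>0$ the group $F$ has an infinite commensurated subgroup $\Gamma$ with
$$\limsup_{L\to\infty}\#\{w\in\Gamma\mid |w|\le L\}^{1/L}\le1+\varepsilon.$$
Every Schottky group of rank two has infinite commensurated subgroups of arbitrarily small critical exponent.
\end{introthm}

We say that a pair $(a,b)\in\G^2$ \emph{resists impurities} if there are $\eta>0$ and a neighbourhood $U$ of the identity such that $w(a,b)\notin U$ for every nontrivial reduced word with $|w|_a\le\eta|w|$. This is a version for groups of a property of positive words studied in \cite{BF,FK,AR,BM}.

\begin{introthm}\label{t.3}
Suppose that some pair $(a,b)\in\G^2$ resists impurities and generates a dense subgroup. Then $\G$ contains a discrete Zariski dense free subgroup of infinite covolume whose commensurator is dense. In particular, the Greenberg--Shalom question has a negative answer for $\G$.
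\end{introthm}

Thus a positive answer for $\SL_2(\bR)$ would have the following consequence. For \emph{every} irrational rotation $a$ and \emph{every} hyperbolic matrix $b$, there would be nontrivial reduced words converging to the identity in which the proportion of letters $a^{\pm1}$ tends to zero. We expect this to fail for almost every pair, but we cannot prove that it fails for a single one. Theorem \ref{t.3} therefore does not provide a counterexample. In Section \ref{s.lie} we record how far the standard estimate is from the required one.

The group in Theorem \ref{t.1} is a vertex stabilizer for an action of $F$ on a regular tree, in which $a$ is a translation and $b$ is a random elliptic automorphism. Random tree automorphisms were studied by Ab\'ert--Vir\'ag \cite{AV} and Ab\'ert--Glasner \cite{AG}. From \cite{AV} we take the method of revealing an automorphism level by level, and the observation that its fixed points form a critical branching process. A union bound over all words cannot work here, since one coincidence can be used many times in the same word. We instead follow a weighted count of the stabilizer from one level to the next. The weights include a potential that measures how long a word can escape the new randomness by retracing its own steps.

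\subsection*{Outline of the paper}
Section \ref{s.back} contains background. In Section \ref{s.tree} we define the random action and describe the closed paths in its Schreier graph. In Section \ref{s.sparse} we introduce the potential and prove Theorems \ref{t.1} and \ref{t.2}. In Section \ref{s.lie} we prove Theorem \ref{t.3} and discuss its hypothesis.

\section{Background}\label{s.back}

\subsection{Commensurated subgroups}
A subgroup $\Gamma<\Delta$ is \emph{commensurated} if its commensurator in $\Delta$ is all of $\Delta$. We use two standard facts.

\begin{prop}\label{p.stab}
If $\Delta$ acts on a locally finite tree, then every vertex stabilizer is commensurated.
\end{prop}

\begin{proof}
The stabilizer of a vertex preserves the finite spheres around it, so all its orbits are finite. Hence any two vertex stabilizers intersect in a subgroup of finite index in both.
\end{proof}

\begin{prop}\label{p.fg}
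An infinite, finitely generated, commensurated subgroup of $F$ has finite index.
\end{prop}

\begin{proof}
Commensurable subgroups have the same limit set in $\partial F$. The limit set of our subgroup is therefore nonempty, closed and $F$--invariant, so it equals $\partial F$. A finitely generated subgroup acts cocompactly on the convex hull of its limit set, which here is the whole Cayley tree.
\end{proof}

\subsection{Words with few impurities}
A reduced word of length $L$ with $|w|_a=n$ is determined by the positions and signs of its letters $a^{\pm1}$, together with the signs of at most $n+1$ powers of $b$. The number of such words is at most
\begin{equation}\label{e.count}
\binom Ln\,2^{2n+1}.
\end{equation}

\begin{prop}\label{p.free}
A pair that resists impurities freely generates a free group.
\end{prop}

\begin{proof}
Suppose that $r(a,b)=1$ for a nontrivial reduced word $r$. By the definition, $r$ is not a power of $b$. The reduced form of $b^mrb^{-m}$ then has $|r|_a$ letters $a^{\pm1}$, and its length tends to infinity with $m$. It evaluates to the identity, a contradiction.
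\end{proof}

\section{A random action on a regular tree}\label{s.tree}

Throughout Sections \ref{s.tree} and \ref{s.sparse}, $d$ is a sufficiently large even integer and $q=d-1$. All implied constants are absolute.

\subsection{The action and its Schreier graph}
Let $T$ be the $d$--regular tree, with a root $o$. The \emph{depth} $|v|$ of a vertex is its distance from $o$. A vertex $v\ne o$ has a parent $\pi(v)$ and $q$ children. Automorphisms act on the right.

We let $a$ act as a translation of length one along a line through $o$. We let $b$ act as a random automorphism fixing $o$, constructed as follows.
\begin{itemize}
\item On the neighbours of $o$ it is a fixed $d$--cycle with $(oa)b^{d/2}=oa^{-1}$.
\item Suppose that $b$ is defined up to depth $k\ge1$. For each vertex $v$ of depth $k$ we choose, uniformly and independently, a bijection from the children of $v$ to the children of $vb$.
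\end{itemize}
Let $\cF_k$ be the $\sigma$--algebra generated by the action of $b$ up to depth $k$, and set
$$\Gamma=\{w\in F\mid ow=o\}.$$
This group contains $b$, and it is commensurated by Proposition \ref{p.stab}.

The Schreier graph $Y$ has the same vertices as $T$, and an $s$--edge from $v$ to $vs$ for every vertex $v$ and every $s\in\{a,b\}$. It may have loops and multiple edges. A word and an initial vertex determine a path in $Y$, which is non-backtracking exactly when the word is reduced. Let $Y^*$ be the graph obtained by deleting $o$ and its incident edges. If $e$ is the $b$--edge from $v\ne o$ to $vb$, we say that $e$ has depth $|v|$, and we write $\beta_e$ for the bijection chosen at $v$.

\begin{lemma}\label{l.basic}
\begin{enumerate}
\item The letters $b^{\pm1}$ preserve depth and the letters $a^{\pm1}$ change it by one. At most one of $|va|$ and $|va^{-1}|$ is smaller than $|v|$.
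\item Let $s$ be a letter, and suppose that $v\ne o$ and $vs\ne o$. Then $\pi(vs)=\pi(v)s$, and $s$ maps the children of $v$ bijectively to the children of $vs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear for $b^{\pm1}$. The number $|va^{\pm1}|$ is the distance from $v$ to the neighbour $oa^{\mp1}$ of $o$. It is $|v|-1$ if the geodesic from $o$ to $v$ passes through this neighbour, and $|v|+1$ otherwise. This proves (1).

For (2), note that $\pi(v)s$ is the neighbour of $vs$ in the direction of $os$. The vertices $o$ and $os$ are adjacent and different from $vs$, so this is also the direction of $o$.
\end{proof}

Thus $\pi$ maps paths in $Y^*$ to paths in $Y$ with the same label. Conversely, a path in $Y^*$ starting at $v$ has a unique \emph{lift} starting at any given child of $v$. The only random bijections needed to compute the lift are the $\beta_e$ for the $b$--edges $e$ of the original path.

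\subsection{Excursions}

\begin{defn}[Excursion]
An \emph{excursion} is a reduced word $x$ of length at least two whose path from $o$ ends at $o$ and does not visit $o$ in between. Its \emph{height} $\hgt(x)$ is the largest depth on this path. A \emph{top edge} of $x$ is a $b$--edge of depth $\hgt(x)$ on this path.
\end{defn}

Every excursion has a top edge, by Lemma \ref{l.basic}(1). The set of excursions of height at most $k$ is $\cF_k$--measurable. Cutting at the visits to $o$, we write every element of $\Gamma$ uniquely as a concatenation of letters $b^{\pm1}$ and excursions.

An excursion of height $k$ has the form
$$x=a^{\epsilon}\,u\,a^{\epsilon'},\qquad \epsilon,\epsilon'\in\{\pm1\}.$$
The path labelled $u$ from $oa^\epsilon$ lies in $Y^*$. Its image under $\pi$ is the path labelled $u$ from $o$, which is therefore closed and has largest depth $k-1$. So $u\in\Gamma$. We call the excursions occurring in $u$ the \emph{factors} of $x$. If $k\ge2$, the largest height of a factor is $k-1$. If $k=1$, then $u=b^m$ for a nonzero multiple $m$ of $d/2$. In particular every excursion has length greater than $d/2$.

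The \emph{nodes} of $x$ are $x$ itself, its factors, their factors, and so on, counted with multiplicity. Each letter $a^{\pm1}$ begins or ends exactly one node, so $x$ has $|x|_a/2$ nodes.

\begin{defn}[Plain and special excursions]
An excursion $x$ is \emph{short} if $|x|\le\hgt(x)^2$, and \emph{long} otherwise. An excursion of height $k+1\ge2$ is \emph{plain} if it is short, it has exactly one factor of height $k$, and this factor is short. All other excursions are \emph{special}.
\end{defn}

A short excursion has height at least $k_0:=\sqrt{d/2}$. Special nodes are rare for every outcome of the random choices.

\begin{prop}\label{p.special}
For every excursion $x$ we have
$$\sum_{y}\sqrt{\hgt(y)}=O(d^{-1/4}|x|),$$
where $y$ ranges over the special nodes of $x$.
\end{prop}

\begin{proof}
Let $n_k$ be the number of nodes of height $k$. These are disjoint subwords of length at least $\max(d/2,k)$, so $n_k\le|x|\min(2/d,1/k)$. For the same reason, at most $|x|\min(2/d,1/k^2)$ of them are long.

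A special node is long, or has a long factor of height one less than its own, or has at least two factors of height one less than its own. The first two kinds contribute at most
$$|x|\sum_{k\ge1}(\sqrt k+\sqrt{k+1})\min(2/d,1/k^2)=O(d^{-1/4}|x|).$$
Every node of height $k+1$ has a factor of height $k$, so at most $n_k-n_{k+1}$ of them are of the third kind. Summing by parts, the third kind contributes at most
$$\sum_{k\ge1}(n_k-n_{k+1})\sqrt{k+1}\le2\sum_{k\ge1}\frac{n_k}{\sqrt k}=O(d^{-1/2}|x|).\qedhere$$
\end{proof}

\subsection{Cycles and their successors}
A \emph{cycle} is an embedded circle $C$ in $Y^*$, possibly of length one or two. Its height $h$ is the largest depth of its vertices. By Lemma \ref{l.basic}(1), it contains a $b$--edge of depth $h$.

Lifting a path that goes once around $C$ gives a permutation of the children of its initial vertex, the \emph{monodromy} of $C$. Its fixed points correspond to the closed lifts, which we call the \emph{successors} of $C$. They are pairwise disjoint cycles of height $h+1$. Let $N_j(C)$ be the number of successors of generation $j$, with $N_0(C)=1$. For $k\ge h$ define
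$$W_k(C)=\sum_{j=0}^{k-h}4^{-j}N_j(C).$$
This number is at least $1$ and is $\cF_k$--measurable.

For $k\ge k_0$, let $E_k\in\cF_k$ be the event that $W_k(C)\le k^3$ for all cycles of height at most $k$ and length at most $k^2$. For $k<k_0$, let $E_k$ be the sure event.

\begin{prop}\label{p.cycles}
The probability that all the events $E_k$ occur tends to $1$ as $d\to\infty$.
\end{prop}

\begin{proof}
Let $C$ be a cycle of height $h$. Given $\cF_h$, its monodromy is a uniform permutation of $q$ points, because $C$ crosses a $b$--edge of depth $h$ exactly once. Disjoint cycles of height $h$ have independent monodromies. The successors in any one generation are disjoint. So, given $\cF_h$, the sequence $N_j(C)$ is a Galton--Watson process whose offspring variable $X$ is the number of fixed points of a uniform permutation. For $t\ge1$,
$$\bE\,t^X=\sum_{i=0}^q\frac{(t-1)^i}{i!}\le e^{t-1}.$$
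Put $f_n(s)=\log\bE[\exp(sW_{h+n}(C))\mid\cF_h]$. Then $f_0(s)=s$ and
$$f_{n+1}(s)\le s+e^{f_n(s/4)}-1.$$
Since $e^{s/2}-1\le s$ on $[0,1]$, induction gives $f_n(s)\le2s$ on this interval. Hence $\bP(W_k(C)>k^3\mid\cF_h)\le e^{2-k^3}$.

A cycle in the definition of $E_k$ is specified by an initial vertex and a word, in at most $d^{k+1}4^{k^2+1}$ ways. For each choice, the events that it traces a cycle of height $h$ are disjoint for different $h$, and each lies in $\cF_h$. As $d\le2k^2$, the event $E_k$ fails with probability at most
$$(2k^2)^{k+1}\,4^{k^2+1}\,e^{2-k^3}.$$
The sum of these numbers over $k\ge k_0$ tends to zero.
\end{proof}

\section{Sparseness of the stabilizer}\label{s.sparse}

\subsection{The potential}
If an excursion crosses some top edge only once, it is unlikely to be the highest factor of a plain excursion. The next definition measures how far an excursion is from this situation. For $k\ge k_0$ put
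$$B_k=k^{17},\qquad L_k=2\log_2k+3.$$

\begin{defn}[Potential]\label{d.pot}
Let $x$ be a short excursion of height $k$, and write $B=B_k$ and $L=L_k$. Let $e$ be a top edge of $x$. Let $m$ be the number of times $x$ crosses $e$, in either direction, and let $\mu=\lfloor\log_2m\rfloor$. If $m\ge2$, let $\gamma$ be the part of the path strictly between the first two crossings. Denote its successive vertices by $\gamma_0,\dots,\gamma_n$, and let $H\subset Y^*$ be the subgraph that it traces.
\begin{itemize}
\item If $m=1$, or if $H$ contains no cycle, set $\Psi(x,e)=B^{L\mu}$.
\item Otherwise let $g$ be the girth of $H$, let $s=\lfloor\log_2g\rfloor$, and set
$$\Psi(x,e)=B^{L\mu+L-2-s}\,V,\qquad V=\sum_{(t,C)}W_k(C).$$
The sum is over the pairs where $0\le t\le n$ and $C\subset H$ is a cycle through $\gamma_t$ of length less than $2^{s+1}$.
\end{itemize}
Finally set $\Psi(x)=\min_e\Psi(x,e)$. For a long excursion set $\Psi(x)=1$.
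\end{defn}

The edge $e$ does not belong to $H$. Moreover $V\ge1$ and $\mu,s\le L-3$. Thus $\Psi(x,e)\ge B^{L\mu}$ in both cases, and $\Psi(x,e)\ge B^{L\mu+1}$ in the second.

\begin{lemma}\label{l.size}
On the event $E_k$ we have
$$V\le B/q\qquad\text{and}\qquad\Psi(x,e)\le B^{L\mu+L-1}\le\exp(\sqrt k).$$
Moreover, for fixed $\mu,s\in[0,L_k]$, replacing $(B_k,L_k)$ by $(B_{k+1},L_{k+1})$ multiplies each of $B^{L\mu}$ and $B^{L\mu+L-2-s}$ by at most $2$.
\end{lemma}

\begin{proof}
Divide each edge of $H$ into four equal parts. Including the vertices, this gives at most $4k^2$ points. A cycle of length less than $2^{s+1}\le2g$ is cut by four of these points into arcs of length less than $g/2$, and such an arc is determined by its endpoints. So there are at most $(4k^2)^4$ such cycles. Since $k\ge k_0$ is large and $q\le2k^2$, we get
$$V\le k^2\,(4k^2)^4\,k^3\le k^{14}\le B/q.$$
The bound $\Psi(x,e)\le B^{L\mu+L-1}$ follows, and the logarithm of the right-hand side is $O(\log^3k)$. In the last statement, the logarithms change by $O(k^{-1}\log^2k)$.
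\end{proof}

\subsection{Passing to the next level}
The following estimate is the heart of the proof.

\begin{prop}\label{p.step}
Condition on $\cF_k$. Let $x$ be a short excursion of height $k$, and let $u_1,u_2$ be concatenations of letters $b^{\pm1}$ and excursions of height less than $k$. Suppose that
$$x'=a^\epsilon\,u_1\,x\,u_2\,a^{\epsilon'}$$
is reduced and has length at most $(k+1)^2$. Let $A$ be the event that $x'$ is an excursion and $E_{k+1}$ occurs. Then
$$\bE[\one_A\Psi(x')\mid\cF_k]\le\frac{14}q\,\Psi(x).$$\end{prop}

\begin{proof}
Choose $e$ with $\Psi(x)=\Psi(x,e)$ and use the notation of Definition \ref{d.pot}. Put $u=u_1xu_2$. The path of $u$ from $o$ crosses $e$ exactly $m$ times, since $u_1$ and $u_2$ do not reach depth $k$. On $A$, the word $x'$ is a short excursion of height $k+1$, and the path labelled $u$ from $oa^\epsilon$ projects to the path of $u$ from $o$.

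Let $\cG$ be generated by $\cF_k$ and the bijections $\beta_f$ for all $b$--edges $f\ne e$ of depth $k$. Write $u=u'b^{\pm1}u''$, where the middle letter is the first crossing of $e$, from a vertex $v^-$ to a vertex $v^+$.

As long as the path labelled $u'$ from $oa^\epsilon$ avoids $o$, it lies over a path that does not cross $e$. So the event that it avoids $o$ belongs to $\cG$. This event contains $A$, and we restrict to it. The endpoint $c^-$ of this path is then a $\cG$--measurable child of $v^-$. Given $\cG$, the next vertex $c^+=c^-b^{\pm1}$ is uniformly distributed among the $q$ children of $v^+$.

\medskip
\emph{Case 1: $m=1$.} On $A$, the path labelled $u''$ from $c^+$ avoids $o$ and ends at $oa^{-\epsilon'}$. The set of children of $v^+$ with this property is $\cG$--measurable. It has at most one element, because $u''$ acts bijectively. So $A$ has conditional probability at most $1/q$. On $A$ the lift of $e$ is crossed only once, so $\Psi(x')=1$. This proves the estimate.

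\medskip
From now on $m\ge2$. Let $\tilde\gamma$ be the lift of $\gamma$ starting at $c^+$, and let $\tilde H$ be the graph that it traces. Since $\gamma$ does not cross $e$,
\begin{equation}\label{e.unif}
\begin{gathered}
\tilde\gamma_t\text{ is the image of }c^+\text{ under a $\cG$--measurable bijection}\\
\text{from the children of }v^+\text{ to the children of }\gamma_t.
\end{gathered}
\end{equation}

On $A$, let $e_1$ and $e_2$ be the top edges of $x'$ lying over the first two crossings of $e$. If $e_1\ne e_2$, then $x'$ crosses one of them at most $m/2$ times. Lemma \ref{l.size}, applied to that edge, gives
\begin{equation}\label{e.drop}
\Psi(x')\le B_{k+1}^{L_{k+1}\mu-1}\le\frac2q\,\Psi(x).
\end{equation}
If $e_1=e_2$, then $x'$ crosses this edge at most $m$ times, and $\tilde\gamma$ is the path between the first two crossings. In that situation we bound $\Psi(x')$ by $\Psi(x',e_1)$.

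\medskip
\emph{Case 2: $H$ contains no cycle.} If the first two crossings of $e$ had opposite directions, then $\gamma$ would be a closed non-backtracking path in a tree. It would be trivial, and $x$ would not be reduced. So they have the same direction, and $e_1=e_2$ forces $\tilde\gamma_n=c^-$. By \eqref{e.unif}, this has conditional probability $1/q$. The graph $\tilde H$ contains no cycle either, so in this situation $\Psi(x')\le2\Psi(x)$. Together with \eqref{e.drop}, this bounds the expectation by $4\Psi(x)/q$.

\medskip
\emph{Case 3: $H$ contains a cycle.} Suppose that $A$ occurs and $e_1=e_2$. The girth of $\tilde H$ is at least $g\ge2^s$. If $\tilde H$ has no cycle of length less than $2^{s+1}$, then either it has no cycle at all or the parameter $s$ has increased. In both cases Lemma \ref{l.size} gives $\Psi(x')\le2\Psi(x)/q$.

Otherwise $s$ is unchanged. A cycle in $\tilde H$ of length less than $2^{s+1}$ projects to a closed non-backtracking path in $H$ of length less than $2g$. This path is embedded, since a repeated vertex would cut it into two closed paths of length at least $g$. So the cycle is a successor of a cycle of $H$.

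For a pair $(t,C)$ in the sum defining $V$, let $R_{t,C}=W_{k+1}(C')$ if $C$ has a successor $C'$ through $\tilde\gamma_t$, and let $R_{t,C}=0$ otherwise. We have shown that, everywhere on $A$,
$$\Psi(x')\le\frac2q\,\Psi(x)+2B^{L\mu+L-2-s}\sum_{(t,C)}R_{t,C}.$$
It remains to prove that
\begin{equation}\label{e.R}
\bE[R_{t,C}\mid\cF_k]\le\frac6q\,W_k(C),
\end{equation}
where $R_{t,C}$ is taken to be zero outside the event to which we restricted.

Let $h$ be the height of $C$. A successor $D$ of $C$ of generation $j\ge1$ descends from a unique successor of the first generation. Let $c(D)$ be the child of $\gamma_t$ on the latter. Then
$$R_{t,C}=\sum_{j=1}^{k-h+1}4^{1-j}\,\#\{D\text{ of generation }j\mid c(D)=\tilde\gamma_t\}.$$
The generations $j\le k-h$ are $\cF_k$--measurable. By \eqref{e.unif}, they contribute at most $4W_k(C)/q$ to the expectation.

For the last term, fix a cycle $D$ of generation $k-h$; it has height $k$. We claim that the expected number of successors $D'$ of $D$ with $c(D')=\tilde\gamma_t$ is at most $2/q$.
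\begin{itemize}
\item Suppose that $D$ does not contain $e$. Its successors are then $\cG$--measurable and their expected number is $1$. By \eqref{e.unif}, the expectation in question is at most $1/q$.
\item Suppose that $D$ contains $e$. Then $D\ne C$, so $c(D')=c(D)$ for all its successors. Given $\cG$, the event $\tilde\gamma_t=c(D)$ has probability $1/q$ and prescribes one value of $\beta_e$. On this event the monodromy of $D$ is a uniform permutation with one prescribed value. It has at most $2$ fixed points on average.
\end{itemize}
This proves the claim. The last term therefore contributes at most
$$4^{h-k}N_{k-h}(C)\,\frac2q\le\frac2q\,W_k(C),$$
and \eqref{e.R} follows.
\end{proof}

\subsection{Counting excursions}
We now prove a quantitative form of Theorem \ref{t.1}.

\begin{thm}\label{t.main}
With probability tending to $1$ as $d\to\infty$, every $w\in\Gamma$ satisfies
$$|w|_a\le\frac7{\log d}\,|w|.$$
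\end{thm}

\begin{proof}
Put $Q=q/14$. For an excursion $y$, set $\omega(y)=Q$ if $y$ is plain, and $\omega(y)=\exp(-\sqrt{\hgt(y)})$ if $y$ is special. Define
$$z(x)=8^{-|x|}\prod_{y\text{ a node of }x}\omega(y),
\qquad
Z_k=\sum_{\hgt(x)=k}z(x)\Psi(x).$$
The description of the excursions of height one gives $Z_1\le8^{-d/2}$. Put $z(b^{\pm1})=1/8$, and extend $z$ multiplicatively to sequences of such letters and excursions.

Let $G_k\in\cF_k$ be the event that $E_1,\dots,E_k$ occur and $Z_1+\dots+Z_k\le1/4$. Let $G_0$ be the sure event. On $G_k$, the letters $b^{\pm1}$ and the excursions of height at most $k$ have total weight at most $1/2$. All finite sequences of them have total weight at most $2$.

Every excursion of height $k+1$ can be written as $x'=a^\epsilon u_1xu_2a^{\epsilon'}$, where $u_1,u_2$ are such sequences and $x$ has height $k$. Its weight is
$$z(x')=8^{-2}\,\omega(x')\,z(u_1)\,z(x)\,z(u_2).$$
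If $x'$ is special and $E_{k+1}$ occurs, then $\omega(x')\Psi(x')\le1$ by Lemma \ref{l.size}. So on $G_k\cap E_{k+1}$ the special excursions contribute at most
$$4\cdot8^{-2}\cdot2\cdot Z_k\cdot2=Z_k/4$$
to $Z_{k+1}$. Every plain excursion is one of the words in Proposition \ref{p.step}, and the list of those words is $\cF_k$--measurable. Since $14Q/q=1$, the plain excursions contribute at most $Z_k/4$ in conditional expectation. Therefore
$$\bE[Z_{k+1}\one_{G_k\cap E_{k+1}}]\le\tfrac12\,\bE[Z_k\one_{G_k}]\le\tfrac12\,\bE[Z_k\one_{G_{k-1}\cap E_k}].$$
It follows that $S=\sum_kZ_k\one_{G_{k-1}\cap E_k}$ has expectation at most $2\cdot8^{-d/2}$.

If all the $E_k$ occur and $\sum_kZ_k>1/4$, then $S>1/4$, as one sees from the first partial sum that exceeds $1/4$. By Markov's inequality and Proposition \ref{p.cycles}, we thus have $\sum_kZ_k\le1/4$ with probability tending to $1$.

On this event every excursion satisfies $z(x)\le1$. If $x$ has $n$ plain nodes, Proposition \ref{p.special} gives
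$$n\log Q\le|x|\log8+O(d^{-1/4}|x|)\le3|x|.$$
The same proposition bounds the number of special nodes. Hence
$$|x|_a\le\frac{6|x|}{\log Q}+O(d^{-1/4}|x|)\le\frac{7|x|}{\log d}.$$
Every element of $\Gamma$ is a concatenation of excursions and letters $b^{\pm1}$, so it satisfies the same inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
Choose $d$ large with $7/\log d\le\eta$, and take any action satisfying the conclusion of Theorem \ref{t.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
Let $\Gamma$ be given by Theorem \ref{t.1}, with $\eta<1/2$. By \eqref{e.count}, its growth rate is at most $4^\eta\eta^{-\eta}(1-\eta)^{\eta-1}$, which tends to $1$ as $\eta\to0$.

Now let $F$ act as a Schottky group on hyperbolic space. There is $c>0$ such that every $w$ moves a fixed base point by at least $c|w|$. So the critical exponent of $\Gamma$ is at most $c^{-1}$ times the logarithm of its growth rate.
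\end{proof}

\section{Discrete subgroups with dense commensurator}\label{s.lie}

We first derive the criterion, and then explain what is missing in order to apply it.

\begin{proof}[Proof of Theorem \ref{t.3}]
By Proposition \ref{p.free}, we may identify $F$ with the dense subgroup $\langle a,b\rangle<\G$. Let $\eta<1$ and $U$ witness the resistance to impurities, and let $\Gamma<F$ be given by Theorem \ref{t.1}. Then $\Gamma\cap U=\{1\}$, so $\Gamma$ is discrete. It is free, and its commensurator contains $F$, so the commensurator is dense.

The Lie algebra of the Zariski closure of $\Ad\Gamma$ is nonzero, because $\Ad\Gamma$ is infinite. It does not change on passing to a subgroup of finite index. It is therefore normalized by $F$, and hence by $\G$. Since $\G$ is simple, $\Gamma$ is Zariski dense.

Finally, $\Gamma$ contains no nontrivial power of $a$, so it has infinite index in $F$. By Proposition \ref{p.fg} it is not finitely generated. Lattices in connected Lie groups are finitely generated, so $\Gamma$ has infinite covolume.
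\end{proof}

Let $R_\theta\in\SL_2(\bR)$ be the rotation through $\theta$, and let $b=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. These generate a dense subgroup whenever $\theta/\pi$ is irrational. By Theorem \ref{t.3}, a counterexample would follow from a bound $|w|\le C|w|_a$ for the reduced words with $\|w(R_\theta,b)\|\le\sqrt\lambda$. The sublevel set method of \cite{FK,KR} gives only the following weaker bound.

\begin{prop}
For almost every $\theta$ there is $C$ such that every nontrivial reduced word with $\|w(R_\theta,b)\|\le\sqrt\lambda$ satisfies $|w|\le C|w|_a^2\log(2|w|_a)$.
\end{prop}

\begin{proof}
Put $L=|w|$ and $n=|w|_a$. The norm condition excludes powers of $b$, so we may assume $n\ge1$. For large real $s$, the matrices $R_{is}$ and $b$ generate a Schottky subgroup of $\SL_2(\bC)$. Indeed, the fixed points $\pm i$ of the first lie in the fundamental annulus $\lambda^{-1}<|z|<\lambda$ of the second. Fixing such an $s$, we get $\|w(R_{is},b)\|\ge ce^{cL}$ for some $c>0$.

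The entries of $w(R_\theta,b)$ are trigonometric polynomials in $\theta$ of degree at most $n$. By Bernstein's inequality, one of them has maximum modulus at least $\frac c2e^{cL-sn}$ on $\bR$. For such a polynomial $f$ and a measurable set $E\subset[0,2\pi]$, the Tur\'an--Nazarov inequality \cite{Naz} states that
$$\max_{\bR}|f|\le(A/|E|)^{2n}\sup_E|f|$$
with an absolute constant $A$. So the set of angles for which $\|w(R_\theta,b)\|\le\sqrt\lambda$ has measure at most $A'e^{-cL/(2n)}$, where $A'$ does not depend on $w$.

By \eqref{e.count} there are at most $(8L)^n$ words with given $L$ and $n$. For large $C$, the sum of $(8L)^ne^{-cL/(2n)}$ over $n\ge1$ and $L\ge Cn^2\log(2n)$ converges. By the Borel--Cantelli lemma, almost every $\theta$ has only finitely many exceptional words. We absorb them by enlarging $C$.
\end{proof}

\begin{remark}[A Diophantine input cannot be avoided]
Let $\Gamma<\SL_2(\bR)$ be discrete and non-elementary, and let $b\in\Gamma$ and $a\in\Comm(\Gamma)$. The usual commutator argument shows that every $g=w(a,b)\ne I$ satisfies $\|g-I\|\ge e^{-C(n+1)}$, where $n=|w|_a$ and $C$ does not depend on $w$.

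Indeed, $\Gamma\cap g^{-1}\Gamma g$ has index at most $D^n$ in $\Gamma$, for a constant $D$. Fix a free subgroup $P_1*P_2<\Gamma$ with both factors of rank two. By the pigeonhole principle, each $P_j$ contains a nontrivial element $\gamma_j\in g^{-1}\Gamma g$ of word length $O(n+1)$. The commutators $[g,\gamma_j]$ lie in $\Gamma$. If $g$ violates the bound for a large $C$, they are so close to $I$ that they are trivial. Then $g$ centralizes two non-commuting elements, and $g=I$.

So every counterexample in $\SL_2(\bR)$ satisfies an exponential separation estimate of the kind that Gamburd, Jakobson and Sarnak \cite{GJS} conjectured for generic tuples in $\mathsf{SU}(2)$.
\end{remark}

\end{document}
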